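# A short proof of trace decategorification for quantum $\mathfrak{sl}_3$ and $\mathfrak{sl}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Živković proved that the trace of the Khovanov–Lauda 2-category of $\mathfrak{sl}_3$, taken over $\mathbb Z$, is Lusztig's integral idempotented quantum group. We give a short proof that uses no canonical basis, no classification of indecomposable 1-morphisms, and no computation of a Grothendieck group. It works unchanged for $\mathfrak{sl}_N$.

## 1. Introduction

The trace of a linear category $\mathcal C$ is
$$\operatorname{Tr}(\mathcal C)=\bigoplus_{P}\operatorname{End}(P)\Big/\operatorname{span}\{ab-ba \mid a\colon Q\to P,\ b\colon P\to Q\}.$$
Let $\mathcal U$ be the Khovanov–Lauda 2-category of $\mathfrak{sl}_N$ over $\mathbb Z$, with degree-preserving 2-morphisms. The direct sum $\operatorname{Tr}(\mathcal U)$ of the traces of its Hom categories is an algebra over $A=\mathbb Z[q,q^{-1}]$. The product is horizontal composition, and $q$ is the grading shift. Let $\dot U_A$ be Lusztig's integral idempotented quantum group.

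**Theorem 1.** *For every $N\ge2$ there is an isomorphism of $A$-algebras*
$$\varphi\colon \dot U_A\longrightarrow \operatorname{Tr}(\mathcal U)$$
*sending $E_i^{(n)}1_\lambda$ and $F_i^{(n)}1_\lambda$ to the classes of the identities of $\mathcal E_i^{(n)}\mathbf 1_\lambda$ and $\mathcal F_i^{(n)}\mathbf 1_\lambda$.*

Traces commute with extension of scalars, so the corresponding statement follows over every commutative ring.

### Previous results

The case $N=2$ is due to Beliakova, Habiro, Lauda and Živković [BHLZ]. The case $N=3$ is the main theorem of Živković [Z], and his is the only proof of it over $\mathbb Z$ that I know. It uses the explicit canonical basis of $U_q^+(\mathfrak{sl}_3)$, Stošić's classification of the indecomposable 1-morphisms of the positive half [S], and the Khovanov–Lauda basis theorem. It then constructs a projection onto normal forms in four stages, and proves by nested inductions that this projection is cyclic.

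Beliakova, Habiro, Lauda and Webster [BHLW] obtained trace decategorification results in types ADE over a field. In particular, using cyclotomic quotients and Weyl modules, they identified the current algebra with the trace of the version of $\mathcal U$ that has 2-morphisms of all degrees. See also [SVV].

### What is new

The proof below has three steps.

1. **Generators (§3).** A direct induction on words shows that divided powers generate the trace. It treats $\mathcal E$'s and $\mathcal F$'s alike and never separates them.
2. **Relations (§4).** Reduction modulo each prime shows that all integral relations of $\dot U_A$ hold in the trace. No presentation or basis of $\dot U_A$ is needed.
3. **Injectivity (§5).** An ordinary matrix trace computes the highest weight matrix coefficients of $\dot U_A$. Its cyclicity is automatic.

Of the linear independence in the basis theorem, we use only that the empty diagram is nonzero over $\mathbb Q$. The proof of Theorem 1 uses no result of [Z] or [S], and neither the injectivity nor the surjectivity of the Khovanov–Lauda map to $K_0$. To my knowledge the integral statement is new for $N\geq4$, as is its extension to other root data in §6.

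Several ideas have precedents. Descending induction on the length of a run of equal letters is the $\varepsilon_i$-induction of crystal theory. Related inductions are used by Hu and Shi [HS] for cocenters of cyclotomic quiver Hecke algebras, and by Hu, Mathas, Shi and Webster [HMSW], following Nakajima, for integral Chow groups of quiver varieties. Formula (1) below is the cyclicity rule of a quantum trace [BPW]. The pairing in §5 is a local intersection form as in [EW], and the resulting functional is a component of the splitting of the Chern character in [BHLW, §2.3].

## 2. Conventions and quoted facts

Weights are vectors $\lambda=(\lambda_i)\in\mathbb Z^{N-1}$, and the $\alpha_i$ are the simple roots. The $\mathbb Q(q)$-algebra $\dot U$ is generated by orthogonal idempotents $1_\lambda$ and elements $E_i1_\lambda=1_{\lambda+\alpha_i}E_i$ and $F_i1_\lambda=1_{\lambda-\alpha_i}F_i$. The relations are the quantum Serre relations and
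$$(E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\lambda_i]_q1_\lambda .$$
A *monomial* is a possibly empty product of divided powers $E_i^{(n)},F_i^{(n)}$, followed by some $1_\lambda$. By definition, $\dot U_A$ is the $A$-span of the monomials.

The 2-category $\mathcal U$ is defined in [KL3, §3.1]; we use the shift convention of [Z, §4.1]. Its objects are the weights. A *letter* is a symbol $\mathcal E_i$ or $\mathcal F_i$, and a *word* is a composite $X_1\cdots X_m\mathbf 1_\lambda$ of letters. The 1-morphisms are finite direct sums of shifted words. A 2-morphism $w\langle t\rangle\to w'\langle t+d\rangle$ is an integer combination of dotted string diagrams of degree $d$, modulo isotopy and local relations. A dot has degree 2. The cup and cap
$$\eta\colon\mathbf 1_\lambda\to\mathcal F_i\mathcal E_i\mathbf 1_\lambda,\qquad \epsilon\colon\mathcal F_i\mathcal E_i\mathbf 1_\lambda\to\mathbf 1_\lambda$$
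both have degree $1+\lambda_i$.

We write $ab$ for vertical and $a\star b$ for horizontal composition. We put
$$\operatorname{HOM}(P,Q)=\bigoplus_d\operatorname{Hom}(P,Q\langle d\rangle),\qquad \operatorname{END}(P)=\operatorname{HOM}(P,P).$$

Let $\dot{\mathcal U}$ be the Karoubi envelope of $\mathcal U$, and let $\dot{\mathcal U}_k$ be the same construction over a field $k$. For 1-morphisms of $\dot{\mathcal U}$, the Hom groups over $k$ are the integral ones tensored with $k$.

The natural map $\operatorname{Tr}(\mathcal U)\to\operatorname{Tr}(\dot{\mathcal U})$ is an isomorphism: its inverse regards an endomorphism $f=efe$ of $(P,e)$ as an endomorphism of $P$. We identify the two traces.

The local relations enter only through four standard facts.

**(F1) Spanning** [KL3, Proposition 3.11]. *Let $w,w'$ be words with the same source and target. For each matching of their endpoints that respects labels and orientations, choose any one diagram in which no strand crosses itself and no two strands cross twice. Then $\operatorname{HOM}(w,w')$ is spanned by the chosen diagrams, decorated with dots at one chosen place on each strand and with a product of bubbles at the far right. The bubbles are taken from a fixed list, with one of degree $2r$ for each $i$ and each $r\geq1$.*

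The proof is a straightening algorithm without divisions, so it is valid over $\mathbb Z$; see also [BE, §8]. It has two consequences that we use:

- Each $\operatorname{HOM}(P,Q)$ is bounded below and is finitely generated in each degree.
- $\operatorname{END}(\mathbf 1_\lambda)$ and $\operatorname{END}(\mathcal F_i\mathbf 1_\lambda)$ are spanned by the identity and elements of positive degree.

**(F2) The nilHecke ring** [KL1, §2.2], [KLMS, §2]. *Let $X$ be a letter, and let $H\subset\operatorname{END}(X^n\mathbf 1_\lambda)$ be the subring generated by dots and crossings. There are an idempotent $e\in H$ of degree zero and homogeneous elements $a_r\in He$, $b_r\in eH$ with $\mathrm{id}=\sum_r a_rb_r$. The ring $eHe$ is spanned by $e$ and elements of positive degree.*

Indeed, $H$ is a quotient of the nilHecke ring, which is a graded matrix ring over $\mathbb Z[x_1,\dots,x_n]^{S_n}$, and $e$ is a diagonal matrix unit. The divided power $X^{(n)}\mathbf 1_\lambda$ is the image of $e$, shifted so that $X^n\mathbf 1_\lambda\cong[n]_q!\,X^{(n)}\mathbf 1_\lambda$. Thus every monomial expression $M$ defines a 1-morphism $\mathcal M$ of $\dot{\mathcal U}$, which we also call a monomial.

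**(F3) Relations over a field** [KL3, §§3.5–3.6]. *For a field $k$, the Hom categories of $\dot{\mathcal U}_k$ are Krull–Schmidt. There is an $A$-algebra homomorphism $\gamma_k\colon\dot U_A\to K_0(\dot{\mathcal U}_k)$ to the split Grothendieck group, sending $M$ to the class of $\mathcal M$.*

This is the elementary part of the categorification theorem. By Krull–Schmidt, $K_0$ is a free $A$-module, so only the defining relations of $\dot U$ need checking. They come from explicit isomorphisms such as
$$\mathcal E_i\mathcal F_i\mathbf 1_\lambda\cong\mathcal F_i\mathcal E_i\mathbf 1_\lambda\oplus[\lambda_i]_q\mathbf 1_\lambda\quad(\lambda_i\ge0),\qquad \mathcal E_1\mathcal E_2\mathcal E_1\cong\mathcal E_1^{(2)}\mathcal E_2\oplus\mathcal E_2\mathcal E_1^{(2)}.$$
The relations are invariant under $q\mapsto q^{-1}$, so the opposite shift convention of [KL3] does not matter.

**(F4) Nontriviality** [KL3, Theorem 1.3, for the empty diagram]. *The identity of $\mathbf 1_\lambda$ is nonzero in $\dot{\mathcal U}_{\mathbb Q}$.*

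## 3. Divided powers generate the trace

A diagram of degree zero may consist of two pieces of nonzero degree placed side by side. To run an induction, we therefore enlarge the trace to include all degrees. Put
$$T=\bigoplus_{P}\operatorname{END}(P)\Big/\operatorname{span}\{ab-ba\mid a\in\operatorname{HOM}(Q,P),\ b\in\operatorname{Hom}(P,Q)\},$$
where $P,Q$ run over the 1-morphisms of $\dot{\mathcal U}$. Here $b$ has degree zero and $a$ is arbitrary. The group $T$ is graded, and its degree zero part is $T^0=\operatorname{Tr}(\mathcal U)$.

The rules $q[f]=[f\langle1\rangle]$ and $[f][g]=[f\star g]$ make $T$ a graded $A$-algebra, with $q$ of degree zero. The product is well defined because
$$(ab-ba)\star g=(a\star g)(b\star \mathrm{id})-(b\star\mathrm{id})(a\star g),$$
and similarly on the other side.

An element $b\in\operatorname{HOM}(P,Q)$ of degree $d$ is a degree zero map $P\to Q\langle d\rangle$. Hence
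$$[ab]=q^{\deg b}\,[ba]\qquad\text{for homogeneous }b. \tag{1}$$

Let $T(w)$ be the $A$-span of the classes of elements of $\operatorname{END}(w)$. By (1), *an endomorphism that factors through a word $w$ has its class in $T(w)$.* Every 1-morphism is a summand of a sum of shifted words, so every endomorphism is a sum of endomorphisms that factor through words. Thus $T=\sum_wT(w)$.

Let $D\subset T^0$ be the $A$-span of the classes $[\mathrm{id}_{\mathcal M}]$ of monomials. Then $S=D\oplus T^{>0}$ is an $A$-subalgebra of $T$.

**Proposition 2.** *We have $T=S$. In particular, $\operatorname{Tr}(\mathcal U)=D$.*

*Proof.* First let $g$ belong to the ring $H$ of (F2). By (1),
$$[g]=\sum_r[ga_rb_r]=\sum_rq^{\deg b_r}[b_rga_r]\in S, \tag{2}$$
because $b_rga_r\in eHe$, and $[e]$ is a power of $q$ times the class of the identity of $X^{(n)}\mathbf 1_\lambda$.

We now prove $T(w)\subset S$ by induction on the length $m$ of $w$. For $m=0$ this follows from (F1). For $m>0$, write $w=X^nu$, where $X$ is the leftmost letter and $n$ is maximal. For fixed $m$, we use descending induction on $n\le m$.

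By (F1), it suffices to choose a diagram for each matching of $w$ with itself, and to show that each decoration $f$ of that diagram has $[f]\in S$. Number the endpoints from the left. There are three cases.

*(a) Some strand joins two bottom endpoints.* Draw the bottom arcs as semicircles in a bottom layer, and the top arcs as semicircles in a top layer. Keep the through strands vertical in these layers, and permute them in a middle layer. No two strands cross twice, and $f$ factors through a word shorter than $w$. So $[f]\in S$ by induction on $m$.

In the other two cases the matching is a permutation $\sigma$, joining bottom position $j$ to top position $\sigma(j)$.

*(b) We have $\sigma(j)\le n$ for some $j>n$.* Take the least such $j$. The $j$-th letter of $w$ is then $X$. The strands starting at $n+1,\dots,j-1$ end at positions greater than $n$, so strand $j$ must cross all of them. Choose a reduced diagram for $\sigma$ that makes these crossings first. Immediately above them, the word has length $m$ and begins with $X^{n+1}$. Since $f$ factors through this word, $[f]\in S$ by descending induction on $n$. This case cannot occur when $n=m$.

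*(c) The permutation $\sigma$ preserves $\{1,\dots,n\}$.* Draw its two blocks side by side. Then $f=g\star h$, where $g\in H$ and $h\in\operatorname{END}(u)$; the bubbles are part of $h$. We have $[g]\in S$ by (2), and $[h]\in S$ because $u$ is shorter than $w$. Hence $[f]=[g][h]\in S$. $\square$

## 4. The relations hold over $\mathbb Z$

**Lemma 3.** *Let $\mathcal C$ be a linear category with finitely generated Hom groups. If $P$ and $Q$ are isomorphic in $\mathcal C\otimes\mathbb F_p$ for every prime $p$, then $[\mathrm{id}_P]=[\mathrm{id}_Q]$ in $\operatorname{Tr}(\mathcal C)$.*

*Proof.* Fix $p$, and lift a pair of inverse isomorphisms to maps $a\colon Q\to P$ and $b\colon P\to Q$ in $\mathcal C$. Both $ab$ and $ba$ are congruent to the identity modulo $p$. By Nakayama's lemma they are invertible over the local ring $\mathbb Z_{(p)}$. So $a$ is invertible there, and
$$[\mathrm{id}_P]=[aa^{-1}]=[a^{-1}a]=[\mathrm{id}_Q]\quad\text{in }\operatorname{Tr}(\mathcal C\otimes\mathbb Z_{(p)})=\operatorname{Tr}(\mathcal C)\otimes\mathbb Z_{(p)}.$$
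An element of an abelian group that vanishes after localization at every prime is zero. $\square$

**Proposition 4.** *The rule $M\mapsto[\mathrm{id}_{\mathcal M}]$ defines a surjective $A$-algebra homomorphism $\varphi\colon\dot U_A\to\operatorname{Tr}(\mathcal U)$.*

*Proof.* Consider an $A$-linear relation among monomials in $1_\mu\dot U_A1_\lambda$. After moving the negative terms to the other side, it reads
$$\sum_r q^{s_r}M_r=\sum_l q^{t_l}M'_l ,$$
with repetitions allowed. Put $P=\bigoplus_r\mathcal M_r\langle s_r\rangle$ and $Q=\bigoplus_l\mathcal M'_l\langle t_l\rangle$.

By (F3), $P$ and $Q$ have the same class in $K_0(\dot{\mathcal U}_{\mathbb F_p})$ for every $p$. By Krull–Schmidt, they are isomorphic over $\mathbb F_p$. Lemma 3, applied to $\dot{\mathcal U}(\lambda,\mu)$, gives
$$\sum_rq^{s_r}[\mathrm{id}_{\mathcal M_r}]=[\mathrm{id}_P]=[\mathrm{id}_Q]=\sum_lq^{t_l}[\mathrm{id}_{\mathcal M'_l}].$$
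So $\varphi$ is well defined. It is multiplicative because monomials multiply by concatenation on both sides. It is surjective by Proposition 2. $\square$

## 5. Injectivity

Fix a dominant weight $\lambda$. Let $V(\lambda)$ be the simple $\dot U$-module with highest weight vector $v_\lambda$. We show that the action of $y\in1_\lambda\dot U_A1_\lambda$ on $v_\lambda$ can be read off from $\varphi(y)$.

For $P$ in $\dot{\mathcal U}_{\mathbb Q}(\lambda,\lambda)$ and $t\in\mathbb Z$, put
$$L_t(P)=\operatorname{Hom}(\mathbf 1_\lambda\langle t\rangle,P)\big/\{a\mid ba=0\text{ for all }b\in\operatorname{Hom}(P,\mathbf 1_\lambda\langle t\rangle)\}.$$
Each $L_t$ is a linear functor to finite-dimensional $\mathbb Q$-vector spaces, and $L_t(P\langle1\rangle)=L_{t-1}(P)$. For fixed $P$, only finitely many $L_t(P)$ are nonzero, since $\operatorname{HOM}(\mathbf 1_\lambda,P)$ and $\operatorname{HOM}(P,\mathbf 1_\lambda)$ are both bounded below. Matrix traces are cyclic, so we obtain an $A$-linear map
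$$\chi\colon\operatorname{Tr}(\dot{\mathcal U}(\lambda,\lambda))\to\mathbb Q[q,q^{-1}],\qquad \chi[f]=\sum_tq^t\operatorname{tr}L_t(f).$$

**Lemma 5.** *For all $y\in1_\lambda\dot U_A1_\lambda$, we have $y\,v_\lambda=\chi(\varphi(y))\,v_\lambda$.*

*Proof.* Both sides extend $\mathbb Q(q)$-linearly to $1_\lambda\dot U1_\lambda$. Moving $E$'s to the right of $F$'s shows that this space is spanned by $1_\lambda$ and by products of generators ending in some $E_i1_\lambda$. We check these two cases.

First take $y=1_\lambda$. By (F1) and (F4), over $\mathbb Q$ the ring $\operatorname{END}(\mathbf 1_\lambda)$ vanishes in negative degrees and is $\mathbb Q$ in degree zero. So $L_0(\mathbf 1_\lambda)=\mathbb Q$, and $L_t(\mathbf 1_\lambda)=0$ for $t\ne0$. Hence $\chi(\varphi(1_\lambda))=1$.

A product ending in $E_i1_\lambda$ kills $v_\lambda$. So it remains to show that $L_t(P)=0$ for every word $P=u\,\mathcal E_i\mathbf 1_\lambda$ from $\lambda$ to $\lambda$. Take $a\colon\mathbf 1_\lambda\langle t\rangle\to P$ and $b\colon P\to\mathbf 1_\lambda\langle t\rangle$. By biadjointness, that is, by bending the rightmost strand, we can write
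$$a=(a'\star\mathrm{id}_{\mathcal E_i})\,\eta,\qquad b=\epsilon\,(b'\star\mathrm{id}_{\mathcal E_i})$$
with homogeneous $a'\in\operatorname{HOM}(\mathcal F_i\mathbf 1_{\lambda+\alpha_i},u)$ and $b'\in\operatorname{HOM}(u,\mathcal F_i\mathbf 1_{\lambda+\alpha_i})$. Then
$$ba=\epsilon\,(b'a'\star\mathrm{id}_{\mathcal E_i})\,\eta .$$
The total degree is zero, so $b'a'$ has degree $-2(1+\lambda_i)<0$. But $\operatorname{END}(\mathcal F_i\mathbf 1_{\lambda+\alpha_i})$ vanishes in negative degrees by (F1). Hence $ba=0$, and $L_t(P)=0$. $\square$

We also use the standard fact that *every nonzero $x\in\dot U$ acts nontrivially on some $V(\lambda)$.* For completeness, here is the usual argument (compare [J, 5.11]).

We may assume $x\in1_{\zeta'}\dot U1_\zeta$. Use the triangular decomposition $\dot U1_\zeta\cong U^-\otimes U^+$ to write $x=\sum_\nu x_\nu$ with $x_\nu\in U^-\otimes U^+_\nu$, and choose $\nu$ maximal with $x_\nu\neq0$. Let $v\in V(\zeta+\mu)$ be a highest weight vector and $v'\in V(\mu)^*$ a lowest weight vector. Consider the component of $x(v\otimes v')$ whose second factor has weight $\nu-\mu$. Up to a power of $q$, it is $x_\nu$ applied factor by factor to $v\otimes v'$. This is nonzero when all $\mu_i$ are large, because fixed weight spaces of $U^-$ and $U^+$ then act injectively on $v$ and $v'$. Finally, the tensor product is a direct sum of modules $V(\lambda)$.

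**Proof of Theorem 1.** By Proposition 4, only injectivity remains. Let $0\ne x\in\dot U_A$, and choose $\lambda$ with $xV(\lambda)\ne0$. Since $V(\lambda)$ is simple, there are $z\in1_\lambda\dot U$ and $z'\in\dot U1_\lambda$ with $zxz'v_\lambda\neq0$. Clearing denominators, we may take $z,z'\in\dot U_A$. Lemma 5 gives
$$\chi\big(\varphi(z)\varphi(x)\varphi(z')\big)\ne0,$$
so $\varphi(x)\ne0$. $\square$

## 6. Other root data

This section is not needed for Theorem 1. Khovanov and Lauda define $\mathcal U$ for every root datum. They call the calculus *nondegenerate* over a field if the spanning sets of (F1) are bases. Nondegeneracy over $\mathbb Q$ in general symmetrizable type is a theorem of Webster [W, Theorem A].

**Theorem 6.** *For every root datum, $\varphi\colon\dot U_A\to\operatorname{Tr}(\mathcal U)$ is a well-defined surjection of $A$-algebras. It is an isomorphism whenever the calculus is nondegenerate over $\mathbb Q$.*

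*Proof.* Facts (F1)–(F3) hold for every root datum, with the degrees of $i$-labelled dots and bubbles multiplied by $(i\cdot i)/2$, and with the corresponding quantum integers. So §§3–4 apply unchanged and give the first claim.

Suppose $\varphi(x)=0$. Then $\gamma_{\mathbb Q}(x)$ lies in the kernel of the Chern character
$$K_0(\dot{\mathcal U}_{\mathbb Q})\to\operatorname{Tr}(\dot{\mathcal U}_{\mathbb Q}),\qquad P\mapsto[\mathrm{id}_P].$$
This map is injective for any $\mathbb Q$-linear Krull–Schmidt category with finite-dimensional Hom spaces [BHLW, §2.3]. So $\gamma_{\mathbb Q}(x)=0$. Nondegeneracy implies that $\gamma_{\mathbb Q}$ is injective [KL3, Theorem 1.2], and hence $x=0$. $\square$
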